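\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\dHel}{d_{\mathrm{Hel}}}

\begin{document}

\title{Central limit theorems for multiple stochastic integrals with
constants independent of the order and the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the total variation distance between a vector of orthonormal
multiple stochastic integrals and the standard Gaussian law, with constants
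that depend neither on the orders nor on the dimension. For integrals of the
same order we obtain the optimal rate, which is linear in the third and fourth
cumulants. For different orders we obtain the square root of the fourth moment
excess, and we show that this exponent is sharp. The second estimate comes from
a general inequality: the total variation and Hellinger distances to the
Gaussian law are at most seven times the Stein discrepancy, in every dimension.
\end{abstract}

\section{Introduction}

Let $F_k$ be random variables of variance one in the $n$th Wiener chaos, where
$n\geq 2$ is fixed. By the theorems of Nualart and Peccati \cite{NuPe} and of
Nualart and Ortiz-Latorre \cite{NO}, the convergence in law of $F_k$ to
$N(0,1)$ is equivalent to each of the conditions

\begin{description}
\item[i)] $\E[F_k^4]\rightarrow 3$,
\item[ii)] $\Vert DF_k\Vert_H^2\rightarrow n$ in $L^2(\Omega)$,
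\end{description}

\noindent where $D$ is the Malliavin derivative. The same is true for vectors
of fixed dimension and fixed orders \cite{PT,NO}.

These criteria have been made quantitative in several ways. Let
$F=(F_1,\dots,F_d)$ be a vector of multiple integrals with identity covariance
matrix, let $N$ be a standard Gaussian vector in $\R^d$, and set
\[
\Delta=\E[|F|^4]-d(d+2),\qquad
\kappa=\big(\E[F_iF_jF_k]\big)_{1\leq i,j,k\leq d}.
\]
For $d=1$, Nourdin and Peccati \cite{NP09} proved that
$\dTV(F,N)\leq 2\sqrt{\Delta/3}$. This constant is absolute, but the rate is
not optimal: in a fixed chaos the exact rate is $|\kappa|+\Delta$
\cite{BBNP,NP15}. The latter result has been refined into Edgeworth expansions
by Mansanarez, Poly and Swan \cite{MPS} and into local limit theorems by Ebina,
Nourdin and Peccati \cite{ENP}. Chen, Chen and Liu \cite{CCL} have recently
extended it to vectors whose components have the same order. In all these sharp
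estimates the constants depend on the order, and in \cite{CCL} also on the
dimension.

For components of different orders, the rate $\sqrt{\Delta}$ is known in the
Wasserstein distance \cite{NR,LNP}. In total variation it was obtained with a
logarithmic loss in \cite{NPS}. The results of \cite{HMP} remove this loss when
the dimension and the orders are fixed. A bound uniform in the orders was proved
by Nourdin, Peccati and Yang \cite{NPY}, for the weaker convex distance and with
a factor $d^{41/24}$.

Our purpose is to eliminate the dependence on both the orders and the
dimension. If all the components have the same order, we prove in
Theorem~\ref{main} and Corollary~\ref{twosided} that
\begin{equation}\label{I1}
\dTV(F,N)\leq \tfrac14|\kappa|+C\Delta ,
\end{equation}
where $|\kappa|$ is the Hilbert--Schmidt norm and $C$ is an absolute constant.
To our knowledge this is new even for $d=1$. For arbitrary orders
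$n_1,\dots,n_d$ we prove in Theorem~\ref{mixed} that
\begin{equation}\label{I2}
\dTV(F,N)\leq 7\Big(\sum_{i,j=1}^d
\E\Big[\Big(\frac{\langle DF_i,DF_j\rangle_H}{n_j}-\delta_{ij}\Big)^2\Big]\Big)^{1/2}
\leq 7\sqrt{\Delta}.
\end{equation}
Thus the criterion of \cite{NO} gives convergence in total variation even when
the orders and the dimension grow arbitrarily along the sequence. We also show
that (\ref{I1}) is false for different orders, and that the exponent in
(\ref{I2}) cannot be improved. The converse implications in \cite{NO}, for
fixed orders, are not extended here.

The proof of (\ref{I1}) uses the fact that the Malliavin matrix has bounded
spectrum with respect to the Ornstein--Uhlenbeck generator, as in \cite{Le,ACP}.
Our interpolation formula is a semigroup form of the resolvent argument of
\cite{MPS}. The new ingredient is a cutoff that moves with the time parameter,
and which allows us to work with $L^2$ norms only, without hypercontractivity.
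The proof of (\ref{I2}) combines a recursive inequality, in the spirit of
\cite{NPY}, with the obstacle decomposition that Ouyang, Spector and Stockdale
\cite{OSS} used to obtain dimension-free weak type estimates for Riesz
transforms.

Section 2 contains the notation and a lemma on fourth moments. Section 3 is
devoted to integrals of the same order. In Section 4 we prove the inequality for
general random vectors, and in Section 5 we apply it to integrals of different
orders. Section 6 treats an example concerning the fractional Brownian motion.

\section{Preliminaries and notation}

We work with an isonormal Gaussian process over a separable Hilbert space $H$.
We write $I_n$ for the multiple integral of order $n$, $\mathcal H_n$ for the
$n$th chaos, $J_n$ for the projection on $\mathcal H_n$, and $\otimes_r$ for
contractions. The derivative $D$, the divergence $\delta$ and the generator
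$L=-\delta D$ act entrywise on vectors and matrices. For smooth arguments one
has (see \cite[Chapter 1]{Nu})
\begin{gather}
L(GG')=G\,LG'+G'\,LG+2\langle DG,DG'\rangle_H, \label{carre}\\
\delta(Gu)=G\delta(u)-\langle DG,u\rangle_H,\qquad
\E[\delta(u)^2]\leq \E\Vert u\Vert_H^2+\E\Vert Du\Vert_{H\otimes H}^2 .
\label{div}
\end{gather}
The symbols $|\cdot|$ and $a\cdot b$ denote the Hilbert--Schmidt norm and scalar
product of vectors, matrices and tensors, including those with factors in $H$.
We put $\Vert G\Vert_2=\E[|G|^2]^{1/2}$.

Let $\gamma$ be the law of $N$. If $F$ and $N$ have densities $p$ and $q$ with
respect to some measure, then
\[
\dTV(F,N)=\frac12\int|p-q|,\qquad \dHel(F,N)^2=\frac12\int(\sqrt p-\sqrt q)^2 .
\]
Both distances are lower semicontinuous for convergence in law.

On $\R^d$ we consider the operator $\Lambda=\sum_i(x_i\partial_i-\partial_i^2)$
and its semigroup
\[
P_th(x)=e^{-t\Lambda}h(x)=\E\big[h(e^{-t}x+\sqrt{1-e^{-2t}}\,N)\big],
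\]
which satisfies $\nabla^kP_t=e^{-kt}P_t\nabla^k$. The Hermite tensors are
$\bH_k(x)=(-1)^ke^{|x|^2/2}\nabla^ke^{-|x|^2/2}$, and
$\E[(a\cdot\bH_k(N))^2]=k!|a|^2$ for every symmetric tensor $a$. Gaussian
integration by parts gives
\[
\nabla^kP_th(x)=(e^{2t}-1)^{-k/2}\,
\E\big[h(e^{-t}x+\sqrt{1-e^{-2t}}\,N)\,\bH_k(N)\big].
\]
Hence, by the Cauchy--Schwarz inequality, for every measurable $h$ with
$|h|\leq1$,
\begin{equation}\label{grad}
|\nabla^kP_th|\leq\sqrt{k!}\,(e^{2t}-1)^{-k/2}.
\end{equation}

For $F=(I_{n_1}(f_1),\dots,I_{n_d}(f_d))$ with $n_i\geq1$ and
$\E[F_iF_j]=\delta_{ij}$, define the random matrices
\[
Y_{ij}=\frac{\langle DF_i,DF_j\rangle_H}{n_j}-\delta_{ij},\qquad
Z_{ij}=\frac12\big(F_iF_j-\delta_{ij}-J_{n_i+n_j}(F_iF_j)\big).
\]
Any invertible covariance matrix can be reduced to the identity, because its
inverse square root only combines components of the same order. The next lemma
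is essentially contained in \cite{NR}.

\begin{lemma}\label{moments}
We have $n_jY_{ij}=(L+n_i+n_j)Z_{ij}$ and
$\Vert Y\Vert_2^2\leq4\Vert Z\Vert_2^2\leq\Delta$.
\end{lemma}

\begin{proof}
By (\ref{carre}), $2\langle DF_i,DF_j\rangle_H=(L+n_i+n_j)(F_iF_j)$, and the
identity follows. By the product formula, the chaotic components of $Z_{ij}$
have orders between $|n_i-n_j|$ and $n_i+n_j-2$. On these components
$0\leq L+n_i+n_j\leq2n_j$, so $\Vert Y\Vert_2\leq2\Vert Z\Vert_2$. Next, the
formula for the norm of a symmetrized tensor product (see \cite{NR}) gives
\[
\Vert J_{n_i+n_j}(F_iF_j)\Vert_2^2
=n_i!\,n_j!\sum_{r=0}^{n_i\wedge n_j}\binom{n_i}{r}\binom{n_j}{r}
|f_i\otimes_rf_j|^2\geq1+\delta_{ij},
\]
where we have kept the term $r=0$ and, if $i=j$, the term $r=n_i$. Therefore
$4\E[Z_{ij}^2]\leq\E[F_i^2F_j^2]-1-2\delta_{ij}$. Summing over $i$ and $j$
completes the proof.
\end{proof}

\section{Main result}

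In this section all the components of $F$ belong to $\mathcal H_n$, $n\geq2$,
and the covariance matrix is the identity. The letter $C$ denotes absolute
constants. We use the rescaled operators
\[
\cD=n^{-1/2}D,\qquad \bar\delta=n^{-1/2}\delta,\qquad
\cL=\bar\delta\cD=-L/n,\qquad K=2-\cL .
\]
Then $\cL F=F$, $Y=KZ$, and $\tau=I+Y$ is the Gram matrix of the vectors
$\cD F_i$. If $g$ is a smooth tensor-valued function with bounded derivatives,
the chain rule gives
\begin{equation}\label{chain}
\begin{gathered}
(\Lambda g)(F)=\cL(g(F))+\sum_{i,j}Y_{ij}\partial_{ij}g(F),\\
|\cD(g(F))|\leq(1+|Y|)^{1/2}|\nabla g(F)|.
\end{gathered}
\end{equation}
For smooth real random variables $w,a,b$, duality gives Green's formula
\begin{equation}\label{green}
\E[w(a\,\cL b-b\,\cL a)]=\E[\cD w\cdot(a\,\cD b-b\,\cD a)].
\end{equation}

Let $\mathcal P$ be the space of random matrices with entries in
$\mathcal H_1\oplus\dots\oplus\mathcal H_{2n-2}$. It contains $Y$ and $Z$. The
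spectrum of $K$ on $\mathcal P$ lies in $[2/n,2]$, and
\begin{equation}\label{bern}
\Vert\cD G\Vert_2+\Vert\cD^2G\Vert_2+\Vert\cL G\Vert_2\leq C\Vert G\Vert_2,
\qquad G\in\mathcal P.
\end{equation}
Set $\xi=(Y,Z,\cD Z)$ and $W=|\xi|+|\cD\xi|$. By Lemma~\ref{moments} and
(\ref{bern}),
\begin{equation}\label{W}
\E[W^2]\leq C\Delta .
\end{equation}
Fix a smooth function $\eta:\R\to[0,1]$ equal to $1$ on $(-\infty,1/4]$ and to
$0$ on $[1,\infty)$. For $t\geq0$ define
\[
R_t=e^{2t}/16,\qquad \chi_t=\eta(|\xi|^2/R_t^2),\qquad
S_t=\{R_t/2\leq|\xi|\leq R_t\}.
\]
Differentiating, we obtain the pointwise estimates
\begin{equation}\label{cut}
|\partial_t\chi_t|+|\cD\chi_t|\leq Ce^{-2t}W\one_{S_t},\qquad
\int_0^\infty\one_{S_t}\,dt\leq1 .
\end{equation}
For a matrix-valued function $V$ we write
$(G\otimes Y)\cdot\nabla^2V=\sum_{a,b,i,j}G_{ab}Y_{ij}\partial_{ij}V_{ab}$. The
following lemma removes one derivative from this expression.

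\begin{lemma}\label{ibp}
Let $0\leq t\leq1$ and $G\in\mathcal P$, and let $V$ be a smooth matrix-valued
function with bounded derivatives. Then
\[
\big|\E[\chi_t\,(G\otimes Y)\cdot\nabla^2V(F)]\big|
\leq C\sqrt\Delta\,\Vert G\Vert_2\,\sup_x|\nabla V(x)| .
\]
\end{lemma}

\begin{proof}
The variables $\chi_t$ and $\cD\chi_t$ vanish outside the event
$\{|Y|\leq1/2\}$, on which the spectrum of $\tau$ lies in $[1/2,3/2]$. So the
symmetric matrix $Q=\chi_t(I-\tau^{-1})$, extended by zero, is smooth and
satisfies
\[
Q\tau=\chi_tY,\qquad |Q|\leq\min(1,2|Y|),\qquad |\cD Q|\leq CW .
\]
Put $U_i=\sum_jQ_{ij}\cD F_j$. Then
$U_i\cdot\cD(\phi(F))=\chi_t\sum_jY_{ij}\partial_j\phi(F)$ for smooth $\phi$.
By duality and (\ref{div}), the expectation in the statement equals
\[
\sum_{a,b,i}\E\big[\partial_iV_{ab}(F)
\big(G_{ab}\,\bar\delta(U_i)-\cD G_{ab}\cdot U_i\big)\big].
\]
By (\ref{div}) and (\ref{bern}), its absolute value is at most
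$C\sup|\nabla V|\,\Vert G\Vert_2(\Vert U\Vert_2+\Vert\cD U\Vert_2)$. We have
$|U|^2=\mathrm{tr}(Q\tau Q)\leq6|Y|^2$ and
\[
|\cD U|^2\leq3|\cD Q|^2+2\,\mathrm{tr}(Q\tau'Q),\qquad
\tau'_{ij}=\cD^2F_i\cdot\cD^2F_j .
\]
Applying (\ref{carre}) to $DF_i$ and $DF_j$, whose coordinates belong to
$\mathcal H_{n-1}$, we get $\tau'=(1-1/n)\tau-\frac12\cL Y$. Hence
$\mathrm{tr}(Q\tau'Q)\leq6|Y|^2+|Y||\cL Y|$. Now (\ref{bern}) and (\ref{W})
yield $\Vert U\Vert_2^2+\Vert\cD U\Vert_2^2\leq C\Delta$.
\end{proof}

\medskip
We can now state the main theorem.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $d\geq1$ and
$n\geq2$, and let $F=(F_1,\dots,F_d)$ have components in $\mathcal H_n$ and
identity covariance matrix. Then, for every measurable $h:\R^d\to[-1,1]$,
\begin{equation}\label{edge}
\Big|\E[h(F)]-\E\Big[h(N)\Big(1+\frac16\,\kappa\cdot\bH_3(N)\Big)\Big]\Big|
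\leq C\Delta .
\end{equation}
\end{theorem}

\begin{proof}
By approximation we may assume that $h$ is smooth with compact support. All the
random variables differentiated below then belong to $\mathbb D^\infty$. For
$t\geq0$ define
\[
V_t=e^{2t}\int_t^\infty\nabla^2P_sh\,ds=P_tV_0,\qquad
G_t=e^{-tK}Y=Ke^{-tK}Z .
\]
From (\ref{grad}) we obtain
\begin{equation}\label{V}
\begin{aligned}
|V_t|+|\nabla V_t|&\leq Ct^{-1/2}, && 0<t\leq1,\\
|\nabla^kV_t|&\leq Ce^{-kt}, && t\geq1,\quad 0\leq k\leq3 .
\end{aligned}
\end{equation}
The spectral decomposition of $K$ and Lemma~\ref{moments} give
\begin{equation}\label{G}
\Vert G_t\Vert_2^2\leq\Delta,\qquad
\int_0^\infty\Vert G_t\Vert_2^2\,dt=\frac12\E[Z\cdot KZ]\leq\Delta,\qquad
\Vert KG_t\Vert_2\leq\frac{\sqrt\Delta}{t^2},
\end{equation}
and $\Vert G_t\Vert_2\to0$ as $t\to\infty$. We will study the function
\[
\Phi(t)=e^{2t}\,\E[\chi_t\,G_t\cdot V_t(F)]
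=\E[\chi_t\,(e^{t\cL}Y)\cdot V_t(F)].
\]

\textit{Step 1. The value at zero.} Let
$u=\int_0^\infty(P_sh-\E[h(N)])\,ds$. Then $\Lambda u=h-\E[h(N)]$ and
$\nabla^2u=V_0$, and $|\nabla u|\leq C$ by (\ref{grad}). From (\ref{chain}),
\[
\E\big[\chi_0\big(h(F)-\E[h(N)]\big)\big]=\E[\cD\chi_0\cdot\cD(u(F))]+\Phi(0).
\]
The first term on the right is bounded in absolute value by
$C\,\E[W\one_{S_0}]\leq C\,\E[W^2]$. Also $\E[1-\chi_0]\leq C\,\E[W^2]$.
Therefore
\[
\big|\E[h(F)]-\E[h(N)]-\Phi(0)\big|\leq C\Delta .
\]

\textit{Step 2. The limit at infinity.} Let $t\geq1$. Since
$\Vert1-\chi_t\Vert_2\leq Ce^{-2t}\sqrt\Delta$, replacing $\chi_t$ by $1$
changes $\Phi(t)$ by at most $C\sqrt\Delta\,\Vert G_t\Vert_2$. By (\ref{V}),
replacing next $V_t(F)$ by $V_t(0)+\sum_kF_k\partial_kV_t(0)$ changes it by at
most $C\Vert G_t\Vert_2\E[|F|^4]^{1/2}$. Both errors tend to zero as
$t\to\infty$. We have $\E[e^{t\cL}Y]=0$ and
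\[
\E[F_k\,e^{t\cL}Y_{ij}]=e^t\,\E[F_k\,KZ_{ij}]=e^t\,\E[F_kZ_{ij}]
=\tfrac12e^t\kappa_{ijk}.
\]
Moreover,
\[
e^t\nabla V_t(0)=e^{3t}\int_t^\infty e^{-3s}(P_s\nabla^3h)(0)\,ds
\longrightarrow\tfrac13\E[\nabla^3h(N)]=\tfrac13\E[h(N)\bH_3(N)].
\]
Consequently, $\Phi(t)\to\frac16\E[h(N)\,\kappa\cdot\bH_3(N)]$. It remains to
prove that $\int_0^\infty|\Phi'(t)|\,dt\leq C\Delta$.

\textit{Step 3. The derivative.} Using $\partial_tV_t=-\Lambda V_t$ and
(\ref{chain}), we find that $\Phi'(t)=\alpha(t)-\beta(t)$, where
\begin{align*}
\alpha(t)&=e^{2t}\,\E\big[(\partial_t\chi_t)\,G_t\cdot V_t(F)
+\chi_t\big(V_t(F)\cdot\cL G_t-G_t\cdot\cL(V_t(F))\big)\big],\\
\beta(t)&=e^{2t}\,\E\big[\chi_t\,(G_t\otimes Y)\cdot\nabla^2V_t(F)\big].
\end{align*}
On $S_t$ we have $(1+|Y|)^{1/2}\leq Ce^t$. So (\ref{chain}) and (\ref{V}) imply
that, on this event,
\[
|V_t(F)|+|\cD(V_t(F))|\leq C\max(1,t^{-1/2}).
\]
We apply (\ref{green}) entrywise with $w=\chi_t$, and then (\ref{cut}) and
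(\ref{bern}). This gives
\[
|\alpha(t)|\leq C\max(1,t^{-1/2})\,\Vert G_t\Vert_2\,\Vert W\one_{S_t}\Vert_2 .
\]
The integral over $(0,1)$ is at most $C\Delta$, by (\ref{W}) and (\ref{G}). By
the Cauchy--Schwarz inequality, the integral over $(1,\infty)$ is at most
\[
C\Big(\int_0^\infty\Vert G_t\Vert_2^2\,dt\Big)^{1/2}
\Big(\E\Big[W^2\int_0^\infty\one_{S_t}\,dt\Big]\Big)^{1/2}\leq C\Delta .
\]

\textit{Step 4. The term $\beta$.} For $t\leq1$, Lemma~\ref{ibp} and (\ref{V})
give $|\beta(t)|\leq Ct^{-1/2}\Delta$, which is integrable on $(0,1)$. For
$t\geq1$ put $w_t=e^{2t}\chi_t\nabla^2V_t(F)$, so that
$\beta(t)=\E[(G_t\otimes KZ)\cdot w_t]$ and $|w_t|\leq C$. Formula
(\ref{green}), applied entrywise, moves $K$ from $Z$ to $G_t$:
\[
|\beta(t)|\leq\big|\E[(KG_t\otimes Z)\cdot w_t]\big|
+\E\big[|\cD w_t|\,|\xi|\,(|G_t|+|\cD G_t|)\big].
\]
Here we have used that $|Z|\leq|\xi|$ and $|\cD Z|\leq|\xi|$. The first term is
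at most $C\Delta/t^2$ by (\ref{G}). For the second one, (\ref{chain}),
(\ref{cut}) and (\ref{V}) give
\[
|\cD w_t|\,|\xi|\leq CWb_t,\qquad
b_t=\one_{S_t}+e^{-t}(1+|\xi|)^{1/2}\one_{\{|\xi|\leq R_t\}} .
\]
Since
\[
\int_0^\infty e^{-2t}\one_{\{16|\xi|\leq e^{2t}\}}\,dt
=\frac12\min\Big(1,\frac1{16|\xi|}\Big),
\]
we have $\int_0^\infty b_t^2\,dt\leq C$ pointwise. Hence
\[
\int_1^\infty|\beta(t)|\,dt\leq C\Delta
+C\Big(\int_1^\infty\Vert G_t\Vert_2^2\,dt\Big)^{1/2}
\Big(\E\Big[W^2\int_1^\infty b_t^2\,dt\Big]\Big)^{1/2}\leq C\Delta ,
\]
and (\ref{edge}) follows.
\end{proof}

\begin{corollary}\label{twosided}
Under the assumptions of Theorem~\ref{main},
\[
\frac{|\kappa|}{140}-C\Delta\leq\dTV(F,N)\leq\frac{|\kappa|}{4}+C\Delta .
\]
In particular, $\dTV(F,N)\leq C\Delta$ when $n$ is odd.
\end{corollary}

\begin{proof}
Let $\zeta=\kappa\cdot\bH_3(N)$. By (\ref{edge}),
$|\dTV(F,N)-\frac1{12}\E|\zeta||\leq C\Delta$. We have
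$\Vert\zeta\Vert_2=\sqrt6\,|\kappa|$. In the third chaos,
$\Vert\zeta\Vert_4\leq3^{3/2}\Vert\zeta\Vert_2$, so H\"older's inequality gives
$\Vert\zeta\Vert_2/27\leq\E|\zeta|\leq\Vert\zeta\Vert_2$. Finally, $\kappa=0$
for odd $n$, by parity.
\end{proof}

\medskip
The rate $|\kappa|+\Delta$ cannot be improved. Indeed, for fixed $n$ and $d$ it
is also a lower bound, up to a constant, along every asymptotically normal
sequence \cite{NP15,CCL}.

\section{Normal approximation of general random vectors}

In this section $F$ need not be a vector of multiple integrals. The norms
$\Vert\cdot\Vert_{L^p}$ refer to the measure $\gamma$. Consider the operator
$h\mapsto\nabla^2\Lambda^{-1}h$, which vanishes on constants and equals
$(\Lambda+2)^{-1}\nabla^2h$ on smooth functions. It multiplies the squared norm
of the $k$th Hermite component by $(k-1)/k$, so it is a contraction on $L^2$.
Let
\[
T:L^2(\gamma;\R^{d\times d})\rightarrow L^2(\gamma)
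\]
be its adjoint. Then $\Vert T\Vert\leq1$, $\int TM\,d\gamma=0$ and
$P_\varepsilon T=e^{-2\varepsilon}TP_\varepsilon$.

The next lemma is a matrix-valued Gaussian form of the obstacle decomposition of
\cite{OSS}, also known as partial balayage. Closely related Gaussian and second
order estimates appear in \cite{CCLZ,GM,BS}. We claim no novelty for it, and we
include a proof of the version that we need.

\begin{lemma}\label{obstacle}
For every $M\in L^2(\gamma;\R^{d\times d})$ there exist a matrix-valued function
$B$ and a Borel set $A$ such that $TM=TB$ almost everywhere outside $A$, and
\[
\Vert B\Vert_{L^2}^2\leq2\Vert M\Vert_{L^1},\qquad
2\gamma(A)\leq\Vert M\Vert_{L^1}.
\]
\end{lemma}

\begin{proof}
The convex continuous functional
$B\mapsto\int(M-B)\cdot(\Lambda+2)^{-1}(M-B)\,d\gamma$ attains its minimum on the
weakly compact convex set $\{B:|B|\leq2\}$. Let $B$ be a minimizer, and put
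$U=(\Lambda+2)^{-1}(M-B)$ and $A=\{U\neq0\}$. Minimality implies that
$\int U\cdot B'\,d\gamma\leq\int U\cdot B\,d\gamma$ whenever $|B'|\leq2$. Hence
$B=2U/|U|$ almost everywhere on $A$.

The function $U$ belongs to the domain of $\Lambda$, and therefore to
$W^{2,2}_{\mathrm{loc}}$. Its first and second derivatives vanish almost
everywhere on $\{U=0\}$, by two applications of \cite[Lemma 7.7]{GT}. Thus both
\[
M-B=(\Lambda+2)U\qquad\text{and}\qquad
T(M-B)=\sum_{i,j}(x_i-\partial_i)(x_j-\partial_j)U_{ij}
\]
vanish almost everywhere outside $A$. The second identity is obtained by testing
against smooth functions with compact support.

The map $\psi_\varepsilon(y)=y/\sqrt{|y|^2+\varepsilon}$ has a bounded, positive
semidefinite Jacobian. Integration by parts then shows that
$\int(\Lambda+2)U\cdot\psi_\varepsilon(U)\,d\gamma\geq0$, that is,
\[
\int B\cdot\psi_\varepsilon(U)\,d\gamma\leq\int M\cdot\psi_\varepsilon(U)\,d\gamma
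\leq\int_A|M|\,d\gamma .
\]
As $\varepsilon\to0$ we get
$2\gamma(A)=\int_A|B|\,d\gamma\leq\int_A|M|\,d\gamma$. Since $B=M$ outside $A$,
it follows that
$\Vert B\Vert_{L^2}^2\leq2\Vert B\Vert_{L^1}\leq2\Vert M\Vert_{L^1}$.
\end{proof}

\medskip
In the terminology of \cite{LNP}, the hypothesis of the following theorem holds
when $I+Y$ is a Stein kernel of $F$, and $\Vert Y\Vert_2$ is then the
corresponding Stein discrepancy. We assume neither that the kernel is positive
nor that $F$ has a density.

\begin{theorem}\label{stein}
Let $F$ be an integrable random vector in $\R^d$, and let $Y$ be a square
integrable random $d\times d$ matrix. Suppose that
\begin{equation}\label{kernel}
\E[(\Lambda u)(F)]=\E[Y\cdot\nabla^2u(F)]
\end{equation}
for every smooth $u$ whose derivatives of all positive orders are bounded. Then
\[
\max\{\dTV(F,N),\dHel(F,N)\}\leq7\,\Vert Y\Vert_2 .
\]
\end{theorem}

\begin{proof}
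Take $N$ independent of $(F,Y)$. Applying (\ref{kernel}) to $P_su$ shows that
$e^{-s}F+\sqrt{1-e^{-2s}}N$ satisfies the same hypothesis with the matrix
$e^{-2s}Y$. By lower semicontinuity we may therefore assume that $F$ has a
density $\rho$ with respect to $\gamma$. Define
\[
a=\sqrt3\,\Vert Y\Vert_2,\qquad
b=\Big(\int\frac{(\rho-1)^2}{\rho+1}\,d\gamma\Big)^{1/2}.
\]
Both distances are at most $b/\sqrt2$. For the first one this follows from the
Cauchy--Schwarz inequality, and for the second one from
$(\sqrt\rho+1)^2\geq\rho+1$.

\textit{Step 1.} Set $\theta(y)=-y+y^2/(2+y)$ for $y\geq-1$, and $\theta(y)=2$
for $y<-1$. This function is Lipschitz, $|\theta|\leq2$, and
$\theta(y)\leq-y+y^2$ on $\R$. Also $\int\theta(\rho-1)\,d\gamma=b^2$. We claim
that for $M',M''\in L^2$,
\begin{equation}\label{theta}
\int\theta\big(T(M'+M'')\big)\,d\gamma\leq
\Big(\Vert M'\Vert_{L^2}+\sqrt{2\Vert M''\Vert_{L^1}}\Big)^2
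+2\Vert M''\Vert_{L^1}.
\end{equation}
To see this, apply Lemma~\ref{obstacle} to $M''$ and put $g=T(M'+B)$. Since $g$
has mean zero, the left-hand side is at most
\[
\int\theta(g)\,d\gamma+4\gamma(A)\leq\Vert g\Vert_{L^2}^2+4\gamma(A),
\]
and (\ref{theta}) follows from the lemma.

\textit{Step 2.} Fix $\varepsilon>0$. For a bounded measurable $h$ let
$u=\int_\varepsilon^\infty(P_sh-\E[h(N)])\,ds$. By (\ref{grad}), $u$ is
admissible in (\ref{kernel}) and $|\nabla^2u|\leq C_\varepsilon\sup|h|$. For
$M\in L^2$ we have
\[
\int h\,P_\varepsilon TM\,d\gamma=\int M\cdot\nabla^2u\,d\gamma .
\]
So $P_\varepsilon T$ extends to a bounded operator $T_\varepsilon$ from $L^1$ to
$L^1$, given by the same formula. Now take $M(x)=\rho(x)\,\E[Y\mid F=x]$, which
belongs to $L^1$. Since $\Lambda u=P_\varepsilon h-\E[h(N)]$, hypothesis
(\ref{kernel}) says that
\[
P_\varepsilon\rho-1=T_\varepsilon M .
\]

\textit{Step 3.} Write $M'=M\one_{\{\rho\leq3\}}$ and
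$M''=M\one_{\{\rho>3\}}$. Then $\Vert M'\Vert_{L^2}\leq a$. Since
$\rho\leq3(\rho-1)^2/(\rho+1)$ for $\rho\geq3$, we also have
\[
\Vert M''\Vert_{L^1}\leq\Vert Y\Vert_2
\Big(\int_{\{\rho>3\}}\rho\,d\gamma\Big)^{1/2}\leq ab .
\]
Choose $M''_k\in L^2$ converging to $M''$ in $L^1$, and apply (\ref{theta}) to
$e^{-2\varepsilon}P_\varepsilon M'$ and $e^{-2\varepsilon}P_\varepsilon M''_k$.
The argument of $\theta$ is then $T_\varepsilon(M'+M''_k)$, and
$P_\varepsilon$ is a contraction on $L^1$ and on $L^2$. Letting first
$k\to\infty$ and then $\varepsilon\to0$, we obtain
\[
b^2\leq\big(a+\sqrt{2ab}\big)^2+2ab .
\]
If $a=0$, then $b=0$. Otherwise $x=b/a$ satisfies $x^2\leq1+2\sqrt{2x}+4x$, which
forces $x<11/2$. Hence
$b/\sqrt2\leq\frac{11}2\sqrt{3/2}\,\Vert Y\Vert_2\leq7\Vert Y\Vert_2$.
\end{proof}

\begin{corollary}\label{malliavin}
If $F_1,\dots,F_d$ are centered elements of $\mathbb D^{1,2}$, then
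\[
\max\{\dTV(F,N),\dHel(F,N)\}\leq7\Big(\sum_{i,j=1}^d
\E\big[(\langle DF_i,-DL^{-1}F_j\rangle_H-\delta_{ij})^2\big]\Big)^{1/2}.
\]
\end{corollary}

\begin{proof}
We may assume that the right-hand side is finite. Since
$F_j=\delta(-DL^{-1}F_j)$, duality gives
\[
\E[F_j\partial_ju(F)]=\sum_i\E[\partial_{ij}u(F)\langle DF_i,-DL^{-1}F_j\rangle_H].
\]
Summing over $j$ we obtain (\ref{kernel}), with
$Y_{ij}=\langle DF_i,-DL^{-1}F_j\rangle_H-\delta_{ij}$.
\end{proof}

\section{Multiple integrals of different orders}

We return to vectors of multiple integrals and to the notation of Section 2.

\begin{theorem}\label{mixed}
Let $d\geq1$ and $n_1,\dots,n_d\geq1$. If
$F=(I_{n_1}(f_1),\dots,I_{n_d}(f_d))$ has identity covariance matrix, then
\[
\max\{\dTV(F,N),\dHel(F,N)\}\leq7\Vert Y\Vert_2\leq7\sqrt\Delta .
\]
\end{theorem}

\begin{proof}
We have $-L^{-1}F_j=F_j/n_j$, so the result follows from
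Corollary~\ref{malliavin} and Lemma~\ref{moments}.
\end{proof}

\medskip
The next proposition shows that the square root is needed, even when all the
third moments vanish. In particular, the optimal fourth moment theorem does not
extend to components of different orders.

\begin{proposition}
There exist $c>0$ and vectors $F^{(m)}\in\mathcal H_1\times\mathcal H_3$ with
identity covariance matrix such that $\kappa=0$, $\Delta=102/m$ and
$\dTV(F^{(m)},N)\geq c\sqrt\Delta$ for all large $m$.
\end{proposition}

\begin{proof}
Let $X_1,X_2,\dots$ be orthonormal elements of $\mathcal H_1$, and let
$p(x)=(x^3-3x)/\sqrt6$. Set
\[
F^{(m)}=\Big(X_1,\ m^{-1/2}\sum_{j=1}^mp(X_j)\Big).
\]
This vector is symmetric in law, so $\kappa=0$. From $\E[p(X_1)^4]=93$ and
$\E[X_1^2p(X_1)^2]=7$ we get $\Delta=90/m+12/m$. Take
$h(x)=\mathrm{sign}(p(x_1))\sin x_2$. Then $\E[h(N)]=0$, whereas independence,
symmetry and the classical central limit theorem give
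\[
\sqrt m\,\E[h(F^{(m)})]=\sqrt m\,\E\Big[\sin\frac{|p(X_1)|}{\sqrt m}\Big]\,
\E\Big[\cos\sum_{j=2}^m\frac{p(X_j)}{\sqrt m}\Big]
\longrightarrow e^{-1/2}\,\E|p(X_1)| .
\]
The limit is positive, and the result follows.
\end{proof}

\section{Example}

Let $B$ be a fractional Brownian motion with Hurst parameter $\nu<1/2$, and put
$X_j=B_j-B_{j-1}$. The correlation $r$ of this stationary sequence satisfies
$r(j)=O(|j|^{2\nu-2})$ and $\sum_{j\neq0}|r(j)|=1$. Fix $n\geq2$ and let
$c^2=n!\sum_{j\in\mathbb Z}r(j)^n$, which is positive. We divide
$\{1,\dots,dm\}$ into consecutive blocks $\Pi_1,\dots,\Pi_d$ of length $m$, and
we consider the Hermite variations
\[
F_a=\frac1{c\sqrt m}\sum_{j\in\Pi_a}\bH_n(X_j),\qquad 1\leq a\leq d .
\]
For fixed $d$, bounds in the convex distance for such vectors were obtained in
\cite{NPY}. The next result holds in total variation, and it gives asymptotic
normality whenever $d=o(m)$.

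\begin{theorem}
There is a constant $C_{n,\nu}$ such that
$\dTV(F,N)\leq C_{n,\nu}\sqrt{d/m}$ for all $d,m\geq1$.
\end{theorem}

\begin{proof}
By Corollary~\ref{malliavin}, it is enough to show that
$\Vert\tau-I\Vert_2^2\leq C_{n,\nu}d/m$, where
\[
\tau_{ab}=\frac n{c^2m}\sum_{i\in\Pi_a,\,j\in\Pi_b}r(i-j)\zeta_{ij},\qquad
\zeta_{ij}=\bH_{n-1}(X_i)\bH_{n-1}(X_j).
\]
Since $\E[\zeta_{ij}]=(n-1)!\,r(i-j)^{n-1}$, for each $a$ we have
\[
\sum_b|\E[\tau_{ab}]-\delta_{ab}|
\leq\frac{2\,n!}{c^2m}\sum_{j\in\mathbb Z}|j|\,|r(j)|^n\leq\frac{C_{n,\nu}}m .
\]
Hence $|\E[\tau]-I|^2\leq C_{n,\nu}d/m^2$. On the other hand, Wick's formula
yields
\[
|\mathrm{Cov}(\zeta_{ij},\zeta_{kl})|\leq
C_n\big(|r(i-k)|+|r(i-l)|+|r(j-k)|+|r(j-l)|\big).
\]
Multiplying by $|r(i-j)r(k-l)|$ and summing over $1\leq i,j,k,l\leq dm$, we
obtain
\[
\sum_{a,b}\mathrm{Var}(\tau_{ab})\leq
\frac{C_{n,\nu}}{m^2}\,dm\Big(\sum_{j\in\mathbb Z}|r(j)|\Big)^3,
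\]
which completes the proof.
\end{proof}

\end{document}
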